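\documentclass{article}
\title{Reconstruction of Non-Isolated Hypersurface Singularities from DG Singularity Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*)}

\DeclareMathOperator{\MF}{\mathsf{MF}}
\DeclareMathOperator{\Dsg}{\mathsf{D}_{\mathsf{sg}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dgend}{end}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ssupp}{ssupp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\newcommand{\KK}{\mathbb K}
\newcommand{\E}{\mathcal E}
\newcommand{\m}{\mathfrak m}
\newcommand{\rad}{\mathfrak r}
\newcommand{\bp}{\mathbf p}
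\newcommand{\kos}{/\!\!/}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Hua and Keller proved that an isolated hypersurface singularity is determined by its dimension and its dg singularity category, and Kalck showed that Kn\"orrer periodicity is the only ambiguity when the dimension is forgotten. Their arguments pass through the Tjurina algebra, which does not determine a non-isolated singularity. In this paper, we remove the isolatedness hypothesis: over an algebraically closed field of characteristic zero, the dg singularity category determines every complete local hypersurface up to Kn\"orrer periodicity. We locate the residue field inside the category by taking cones of Hochschild classes, and then recover the equation from its $A_\infty$-endomorphism algebra. Finally, we deduce a theorem of Bondal-Orlov type. For example, the dg singularity category of a projective hypersurface determines its singular locus as a topological space, together with the formal type of every singular point.
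\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection*{Background}
The \textbf{singularity category} $\Dsg(R)$ of a noetherian ring $R$, introduced by Buchweitz \cite{Buc} and Orlov \cite{Orl04}, is the quotient of the bounded derived category by the perfect complexes. We regard it as a $\mathbb Z$-graded dg category over an algebraically closed field $k$ of characteristic $0$, and we ask how much of $R$ it remembers. For a hypersurface $R=k[[x_1,\dots,x_n]]/(f)$, something is lost: by Kn\"orrer periodicity \cite{Kno}, the category does not change when $f$ is replaced by $f+z_1^2+z_2^2$. Let us call two hypersurfaces \textbf{Kn\"orrer equivalent} if, up to isomorphism, one arises from the other by applying this operation finitely many times.

For isolated singularities, nothing else is lost. Hua-Keller \cite{HK} identified the zeroth Hochschild cohomology of $\Dsg(R)$ with the Tjurina algebra $R/(\partial_1f,\dots,\partial_nf)$. By the Mather-Yau theorem \cite{MY}, it follows that $\Dsg(R)$ and $\dim R$ determine $R$. Building on this, Kalck \cite{Kal} showed that a complete local algebra with the same dg singularity category as an isolated hypersurface singularity is Kn\"orrer equivalent to it.

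This route is closed when the singular locus has positive dimension, because the Tjurina algebra then no longer determines the singularity \cite{GH}. To our knowledge the reconstruction problem has remained open in this case, and the closest results are the following.
\begin{enumerate}
\item The category determines the singular locus of a hypersurface as a topological space. This is due to Matsui \cite{Mat} and rests on the classification of thick subcategories by Takahashi \cite{Tak} and Stevenson \cite{Ste}. See also Liu-Zeng \cite{LZ} for the dimension of the singular locus of a Gorenstein ring.
\item Efimov \cite{Efi} recovered an equation $f$ of order at least $3$ from the $\mathbb Z/2$-graded dg endomorphism algebra of the residue field; see also Smith \cite{Smi}. This uses two pieces of data beyond $\Dsg(R)$, namely the object $k$ and the $2$-periodic structure. An equivalence need not respect either of them.
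\end{enumerate}

\subsection*{Overview}
\subsubsection*{Local reconstruction}
Our main result solves the problem for all hypersurfaces. The equation $f$ may have a singular locus of any dimension and need not be reduced.

\begin{theorem}[Theorem \ref{main}, Corollary \ref{rings}]
Let $R=k[[x_1,\dots,x_n]]/(f)$ be a singular hypersurface and let $S$ be a commutative complete noetherian local $k$-algebra with residue field $k$. Then $\Dsg(R)$ and $\Dsg(S)$ are quasi-equivalent if and only if $S$ is a hypersurface that is Kn\"orrer equivalent to $R$. In particular, if they are quasi-equivalent and $\dim R=\dim S$, then $R\cong S$.
\end{theorem}

The proof has two parts. In Section \ref{sec:residue} we show that, once pairs of squares have been removed from $f$, the category determines the dg endomorphism algebra of the residue field. The starting point is that taking successive cones of the coordinate functions turns any nonzero object into a sum of shifts of $k$. The coordinates of a second model are only known to be Hochschild classes, so we need to understand how an arbitrary Hochschild class acts on $k$. We show that it acts by a scalar, up to periodicity, unless the singularity is a product with a smooth germ. Smooth factors are then treated using their infinitesimal translations.

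In Section \ref{sec:minimal} we recover $R$ from this dg algebra without using its periodic structure. We work with explicit minimal models of the kind computed by Seidel \cite{Sei}, Efimov \cite{Efi} and Dyckerhoff \cite{Dyc}, in which $f$ appears as a disc potential (cf.\ \cite{CHL,Smi}). The logarithm of an $A_\infty$-isomorphism then produces changes of coordinates, one order at a time. This way of linearizing an isomorphism problem is borrowed from Campos-Petersen-Robert-Nicoud-Wierstra \cite{CPRW}.

\subsubsection*{Global reconstruction}
The local theorem needs only the subcategory generated by the residue field, so it can be applied point by point on a scheme. In Section \ref{sec:global} we obtain an analogue of the reconstruction theorem of Bondal-Orlov \cite{BO}. As in their theorem, positivity is assumed on one side only.

\begin{theorem}[Theorem \ref{global}]
Let $X$ and $Y$ be quasi-projective schemes with hypersurface singularities whose singularity categories are quasi-equivalent. Assume one of the following:
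\begin{enumerate}
\item $X$ is affine, or $X$ is a divisor with ample or anti-ample normal bundle in a smooth variety;
\item $X$ and $Y$ are connected and projective, and $\omega_X$ is ample or anti-ample.
\end{enumerate}
Then there is a homeomorphism $\Sing X\cong\Sing Y$ such that the complete local rings of $X$ and $Y$ at corresponding closed points are Kn\"orrer equivalent.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}
The ground field $k$ is always algebraically closed of characteristic $0$.

\begin{notation}\label{conventions}\
\begin{enumerate}
\item Dg categories, dg algebras and $A_\infty$-algebras are $\mathbb Z$-graded and $k$-linear. The symbol $\simeq$ means that two of them are connected by quasi-equivalences or quasi-isomorphisms. Commutators are graded. For a graded vector space $W$, the space $W[[p]]$ of power series is formed degree by degree.
\item We put $\KK=k[u^{\pm1}]$ with $|u|=2$. Every graded $\KK$-module is free, and $\rank$ means the rank over $\KK$. \textbf{Equivalences are not assumed to be $\KK$-linear or continuous.}
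\item We write $Q=k[[x_1,\dots,x_n]]$ with $n\geq0$, $\m$ for its maximal ideal, and $Q_u=Q[u^{\pm1}]$. A \textbf{potential} is an element $f\in\m^2$. We allow $f=0$.
\item An $A_\infty$-structure on $A$ is a square-zero coderivation of degree $1$ of the tensor coalgebra $\bigoplus_{r\geq1}A[1]^{\otimes r}$, with components $\mu^r$. For a dg algebra with differential $D$, we take $\mu^1=D$ and $\mu^2(a,b)=(-1)^{|a|-1}ab$.
\end{enumerate}
\end{notation}

\begin{definition}
A \textbf{contact transformation} is a map $q\mapsto c\,\phi(q)$, where $\phi$ is a $k$-algebra isomorphism of power series rings and $c$ is a unit. Two potentials are \textbf{contact equivalent} if they are related by such a map. They are \textbf{Kn\"orrer equivalent} if they become contact equivalent after adding to one of them the squares of an even number of new variables. A potential is \textbf{primitive} if its quadratic part has rank at most $1$.
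\end{definition}

Two potentials are contact equivalent exactly when the quotient rings are isomorphic $k$-algebras. Since units have square roots, contact equivalence is preserved by adding squares of new variables. By the splitting lemma, every potential is, in suitable coordinates, a series of order at least $3$ plus the squares of the remaining variables.

\begin{construction}
A \textbf{factorization} of $f$ is a graded $Q_u$-module $M$ with a $Q_u$-linear map $d$ of degree $1$ such that $d^2=uf$. The graded $Q_u$-linear maps between two factorizations form a complex $\hom(M,N)$, whose cohomology we denote by $\Hom^*(M,N)$. We use $\dgend(M)$ and $\End^*(M)$ similarly. The finitely generated free factorizations form a pretriangulated dg category $\MF(f)$, and $\cong$ between its objects means homotopy equivalence. For $f\neq0$ we have
\[
\MF(f)\simeq\Dsg(Q/(f))
\]
by \cite{Eis,Buc}; see \cite[Section 1]{Kal} for the dg statement. Every object of $\MF(f)$ is homotopy equivalent to one with $d\equiv0$ modulo $\m$. In particular, $M\cong0$ if and only if the complex $M/\m M$ is acyclic. If $f_0$ and $f_1$ are potentials in disjoint sets of variables, we write $M\boxtimes N\in\MF(f_0+f_1)$ for the completed tensor product over $\KK$ of $M\in\MF(f_0)$ and $N\in\MF(f_1)$.
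\end{construction}

\begin{construction}\label{koszul objects}
Let $\mathcal C$ be a pretriangulated dg category. A Hochschild class $z\in\HH^j(\mathcal C)$ gives elements $z_M\in\End^j(M)$ that commute, in the graded sense, with all classes in $\Hom^*$. Quasi-equivalences induce isomorphisms on $\HH^*$ compatible with these elements \cite{Kel}. The \textbf{Koszul object} $M\kos z$ is the cone of $z_M:M[-j]\to M$, and for a sequence of classes we iterate this construction. For example, every element of $Q$ gives a class in $\HH^0(\MF(f))$, and $M\kos(x_1,\dots,x_m)$ is the tensor product of $M$ with the Koszul complex on $x_1,\dots,x_m$.
\end{construction}

Next, we recall the factorization that represents the residue field.

\begin{construction}\label{K}
Let $\Lambda(\xi)$ be the exterior algebra on generators $\xi_1,\dots,\xi_n$ of degree $-1$, and put $\theta_i=\partial/\partial\xi_i$. The algebra $\E$ of graded $Q_u$-linear endomorphisms of $Q_u\otimes\Lambda(\xi)$ has the monomials $\xi^I\theta^J$ as a $Q_u$-basis, and it contains
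\[
A=\KK\otimes\Lambda(\theta).
\]
Put $d_0=\sum x_i\theta_i$ and $D_0=[d_0,-]$. Define continuous $\KK$-linear maps $\pi:\E\to A$ and $h:\E\to\E$ as follows. On $A$, let $\pi$ be the identity and $h=0$. If $\omega$ is a monomial of total degree $r>0$ in the variables $x_i$ and $\xi_i$, let
\[
\pi(\omega\theta^J)=0,\qquad h(\omega\theta^J)=\frac1r\sum_i\xi_i\frac{\partial\omega}{\partial x_i}\theta^J .
\]
Cartan's formula gives $D_0h+hD_0=1-\pi$, and we have $h^2=0$ and $\pi h=0$.

For a potential $f$, write $w_f=h(f)=\sum w_i\xi_i$. Then $\sum x_iw_i=f$ and $w_i\in\m$, and even $w_i\in\m^2$ if $f\in\m^3$. We put
\[
K_f=(Q_u\otimes\Lambda(\xi),\ d_f=d_0+uw_f)\in\MF(f),\qquad \E_f=\dgend(K_f).
\]
Thus $\E_f$ is the algebra $\E$ with differential $D_0+\delta$, where $\delta=[uw_f,-]$. For $f\neq0$, the object $K_f$ corresponds up to shift to $k\in\Dsg(Q/(f))$ \cite[Section 2]{Dyc}. For potentials in disjoint sets of variables, $K_{f_0+f_1}=K_{f_0}\boxtimes K_{f_1}$.
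\end{construction}

We will use the following acyclicity criterion several times.

\begin{lemma}\label{leading}
Let $(C,D)$ be a complex with a finite auxiliary grading. Suppose $D=D'+D''$, where $D'$ has auxiliary degree $r$ and $D''$ is a sum of maps of auxiliary degree greater than $r$. If $\ker D'=\operatorname{im}D'$, then $C$ is acyclic.
\end{lemma}
\begin{proof}
The lowest component of a cocycle $c$ is killed by $D'$, so it equals $D'c'$ with $c'$ homogeneous. The cocycle $c-Dc'$ starts in a higher auxiliary degree, and we repeat.
\end{proof}

\begin{lemma}\label{basic}
Let $f_0\in k[[x]]$ and $f_1\in k[[t]]$ be potentials in disjoint sets of variables $x=(x_1,\dots,x_m)$ and $t=(t_1,\dots,t_a)$, where $m,a\geq0$. Let $M\in\MF(f_0+f_1)$ and $N,N'\in\MF(f_1)$, and write $M/x=M/(x_1,\dots,x_m)M$.
\begin{enumerate}
\item The map $\epsilon:K_{f_0}\boxtimes N\to N$ setting $x=\xi=0$ induces a quasi-isomorphism
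\[
\epsilon_*:\hom(M,K_{f_0}\boxtimes N)\to\hom(M/x,N).
\]
In particular, $\pi:\E_{f_0}\to(A,0)$ is a quasi-isomorphism of complexes.
\item The map $\E_{f_0}\otimes_\KK\hom(N',N)\to\hom(K_{f_0}\boxtimes N',K_{f_0}\boxtimes N)$ is a quasi-isomorphism.
\item If $f_1=0$, then $M\kos x\cong K_{f_0}\boxtimes(M/x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\epsilon_*$ is surjective. Grade its kernel by the number of $\xi$'s in the target. The component of the differential of lowest degree is composition with $d_0$, which is exact because $x$ is a regular sequence. So Lemma \ref{leading} gives (i). The statement about $\pi$ is the case $a=0$, $M=K_{f_0}$, $N=\KK$.

The composite of the map in (ii) with $\epsilon_*$ is $\pi\otimes1$, which gives (ii). For (iii), the proof of (i) applies equally to the projection $M\kos x\to M/x$. Hence both objects represent the functor $M'\mapsto\Hom^0(M'/x,M/x)$.
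\end{proof}

The case $a=0$ of (iii) reads as follows.

\begin{corollary}\label{sum of K}
If $M\in\MF(f)$ is nonzero, then $M\kos(x_1,\dots,x_n)$ is a nonzero direct sum of shifts of $K_f$.
\end{corollary}

\begin{example}\label{cohomology}\
\begin{enumerate}
\item Let $f\in\m^3$. The elements $\theta_i-uh(w_i)$ of $\E_f$ are closed and congruent to $\theta_i$ modulo $\m$. By Lemma \ref{basic} (i), their ordered products form a $\KK$-basis of $H^*\E_f$. Hence reduction modulo $\m$ identifies the algebra $H^*\E_f$ with $A$. This identification is also the one induced by $\pi$.
\item The element $e=\theta-u\xi$ of $\E_{z^2}$ is closed, and $e^2=-u$. By Lemma \ref{basic} (i), the inclusion of $C=\KK\oplus\KK e$ is a quasi-isomorphism. Hence $\E_{f+z^2}\simeq\E_f\otimes_\KK C$, and for $f\in\m^3$ its cohomology is $A\otimes_\KK C$.
\end{enumerate}
In both cases the degree $0$ cohomology is a finite dimensional local algebra with residue field $k$. An invertible element of degree $1$ exists in the second case but not in the first.
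\end{example}

\begin{lemma}\label{contact}
Let $\gamma:q\mapsto c\,\phi(q)$ be a contact transformation of $Q$, and write $\phi(x_i)=\sum_jP_{ij}x_j$ with $P\in\operatorname{GL}_n(Q)$. Then there is an isomorphism of dg algebras $\E_f\to\E_{\gamma f}$. If $f\in\m^3$, the induced automorphism of $A$ is
\[
u\mapsto c(0)u,\qquad\theta_i\mapsto\sum_j(P(0)^{-1})_{ji}\theta_j.
\]
\end{lemma}
\begin{proof}
Extend $\phi$ to an automorphism $\alpha$ of $\E$ by $u\mapsto cu$, $\xi_i\mapsto\sum_jP_{ij}\xi_j$ and $\theta_i\mapsto\sum_j(P^{-1})_{ji}\theta_j$. Then $\alpha(d_f)=d_0+uw'$, where $w'\in\sum Q\xi_i$ and $D_0w'=\gamma f$. Put $\omega=h(w'-w_{\gamma f})$, so that $D_0\omega=w'-w_{\gamma f}$. Then
\[
\exp(u\omega)\,\alpha(d_f)\exp(-u\omega)=d_0-uD_0\omega+uw'=d_{\gamma f}.
\]
So $\alpha$ followed by this conjugation is the desired isomorphism. If $f\in\m^3$, then $\omega\equiv0$ modulo $\m$, and the formula follows from Example \ref{cohomology} (i).
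\end{proof}

For a non-isolated singularity, $K_f$ does not generate $\MF(f)$. Its endomorphism algebra still determines the category, by a duality of the kind studied in \cite{Dyc,Pre}. Here is the version we need.

\begin{lemma}\label{duality}
The functor $\hom(K_f,-)$ is a quasi-equivalence from $\MF(f)$ onto the full subcategory of the dg derived category of $\E_f$ consisting of the modules whose cohomology is finite dimensional in each degree. In particular, if $\E_f$ and $\E_g$ are Morita equivalent, then $\MF(f)\simeq\MF(g)$.
\end{lemma}
\begin{proof}
Since $\E$ is a graded matrix algebra over $Q_u$, the functor $G\mapsto\hom(K_f,G)$ is a dg equivalence from all factorizations to all right dg $\E_f$-modules. Semi-free modules correspond to factorizations that are free over $Q_u$. If $G$ is free, then evaluation at $\xi_1\cdots\xi_n$ modulo $\m$ is a quasi-isomorphism
\begin{equation}\label{fiber}
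\hom(K_f,G)\to(G/\m G)[-n].
\end{equation}
Indeed, Lemma \ref{leading} applies to its kernel, graded by minus the number of $\xi$'s in the source. So objects of $\MF(f)$ go to the stated subcategory.

Let $M,N\in\MF(f)$, let $G\to M$ correspond to a semi-free resolution, and let $G'$ be its cone. By \eqref{fiber}, $G'/\m G'$ is acyclic. By induction on $j$, so is $\hom(G',N/\m^jN)$. These complexes form a tower of surjections with limit $\hom(G',N)$, which is therefore acyclic. This proves full faithfulness.

Finally, let $G$ be free and suppose that $\bar G=G/\m G$ has cohomology of finite rank. Choose a decomposition $\bar G=W\oplus\bar dW\oplus H$, where $W$ is a complement to the cocycles and $H$ consists of cocycles. Identify the completion of $G$ with $\bar G[[x]]$. Passing to associated graded modules shows that
\[
\bar G[[x]]=W[[x]]\oplus d(W[[x]])\oplus H[[x]].
\]
The first two summands form a subfactorization, and the quotient $M$ lies in $\MF(f)$. The map $G\to M$ is a quasi-isomorphism modulo $\m$, so \eqref{fiber} gives essential surjectivity.

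The last claim holds because the subcategory consists of the modules $F$ such that $\Hom(F',F)$ is finite dimensional for every compact $F'$.
\end{proof}

\begin{corollary}[Kn\"orrer periodicity]\label{knorrer}
If $f$ and $g$ are Kn\"orrer equivalent, then $\E_f$ and $\E_g$ are Morita equivalent, and $\MF(f)\simeq\MF(g)$.
\end{corollary}
\begin{proof}
We give the argument in order to cover $f=0$. By Lemma \ref{contact}, we may take $g=f+z_1z_2$. Let $N$ be the factorization $z_1\cdot z_2$ of $z_1z_2$. Then $\End^*(N)=\KK$, so $N\kos(z_1,z_2)$ is a sum of shifts of $N$. By Corollary \ref{sum of K}, $K_f\boxtimes N$ and $K_g$ generate the same thick subcategory. Moreover $\dgend(K_f\boxtimes N)\simeq\E_f$ by Lemma \ref{basic} (ii). Now apply Lemma \ref{duality}.
\end{proof}

Finally, we move the closed point to a formal point with coordinates $p=(p_1,\dots,p_n)$. This produces the Koszul factorization of the diagonal, in a normalization that will be used in both halves of the proof.

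\begin{construction}\label{family}
Put $\bp=-\sum p_i\theta_i$. The operator $h\delta$ is nilpotent, since it increases the number of $\xi$'s minus the number of $\theta$'s. Hence the equation
\begin{equation}\label{recursion}
b=\bp-h(\delta b+b^2)
\end{equation}
has a unique solution $b\in\E^1[[p]]$ without constant term. Define
\[
\ev:\E[[p]]\to A[[p]]
\]
by discarding the terms $\xi^I\theta^J$ with $I\neq\emptyset$ and setting $x=p$ in the others. Its kernel is the right ideal generated by the $\xi_i$ and the $x_i-p_i$. In particular, $\ev\circ h=0$. Let
\[
\kappa=u\sum_i(\partial_if)(p)\frac{\partial}{\partial\theta_i}
\]
be the Koszul differential of the partial derivatives of $f$ on $A[[p]]$.
\end{construction}

\begin{lemma}\label{family lemma}
Let $D=D_0+\delta$ be the differential of $\E_f$. Then
\[
Db+b^2=\pi(\delta b+b^2)=-uf(p)\qquad\text{and}\qquad\ev\circ(D+[b,-])=\kappa\circ\ev .
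\]
\end{lemma}
\begin{proof}
Try $b=\bp+u\sum c_i\xi_i$ with $c_i\in k[[x,p]]$, and put $W_i=w_i+c_i$ and $F=\sum p_iW_i$. Then $\delta b+b^2=-uF$. So \eqref{recursion} becomes $\sum c_i\xi_i=h(F)$, which can be solved by induction on the degree in $p$. Applying $D_0$ gives $\sum x_ic_i=F-F(0,p)$, and therefore
\[
\sum_i(x_i-p_i)W_i=f(x)-F(0,p).
\]
Setting $x=p$ shows that $F(0,p)=f(p)$. Differentiating in $x_i$ before setting $x=p$ shows that $W_i(p,p)=(\partial_if)(p)$. Now
\[
d_f+b=\sum_i(x_i-p_i)\theta_i+u\sum_iW_i\xi_i
\]
has square $u(f(x)-f(p))$, which gives the first formulas.

The element $d_f+b$ lies in the right ideal $\ker\ev$, so its commutator preserves this ideal. It thus suffices to check the last formula on $a\in A[[p]]$. There we have $[d_f+b,a]=u\sum W_i\,\partial a/\partial\theta_i$, whose image under $\ev$ is $\kappa(a)$.
\end{proof}

\section{The residue field and actions by Hochschild classes}\label{sec:residue}
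In this section, we prove that $\MF(f)$ determines $\E_f$ when $f$ is primitive. We begin by separating the variables on which $f$ really depends.

\begin{definition}
A potential $f_0\in k[[x_1,\dots,x_m]]$ is \textbf{non-cylindrical} if every vector field $v=\sum v_i\partial_i$ with $v(f_0)\in(f_0)$ vanishes at the origin.
\end{definition}

\begin{lemma}[Zariski]\label{zariski}
Every potential is contact equivalent to one of the form $f(x,t)=f_0(x)$, where $f_0$ is non-cylindrical in the variables $x$.
\end{lemma}
\begin{proof}
Suppose $v(f)=cf$ and $v(0)\neq0$. In characteristic $0$ we can choose coordinates in which $v=\partial/\partial t$. Then $f=\exp(\int_0^tc\,dt)\cdot f|_{t=0}$, and we continue with $f|_{t=0}$.
\end{proof}

\begin{notation}\label{cylinder}
In this section $f\in k[[x_1,\dots,x_m,t_1,\dots,t_a]]$ has the form given by Lemma \ref{zariski}. Let $\mathcal N$ be the category $\MF(0)$ for the variables $t$, and let $O\in\mathcal N$ be $k[[t]][u^{\pm1}]$ with zero differential. Put
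\[
L_f=K_{f_0}\boxtimes O,\qquad\text{so that}\qquad K_f\cong L_f\kos t.
\]
\end{notation}

The next lemma is the main point of the section. Its proof uses that a Hochschild class extends to every deformation of an object.

\begin{lemma}\label{key}
Let $z\in\HH^j(\MF(f))$ and $N\in\mathcal N$. Then $z$ acts on $K_{f_0}\boxtimes N$ as $1\boxtimes\varphi$ for some $\varphi\in\End^j(N)$.
\end{lemma}
\begin{proof}
Let $\mathcal B=\dgend(K_{f_0}\boxtimes N)$, with differential $D$, and restrict a representative of $z$ to a Hochschild cocycle $(z^r)_{r\geq0}$ of $\mathcal B$. The action of $z$ is the class of $z^0$. Apply Construction \ref{family} to $f_0$ and put
\[
z_b=\sum_{r\geq0}z^r(b,\dots,b)\in\mathcal B[[p]].
\]
Evaluating the cocycle equation on $\sum_rb^{\otimes r}$ gives
\[
Dz_b+[b,z_b]=\pm\sum_{r,s\geq0}z^{r+s+1}(b^{\otimes r},Db+b^2,b^{\otimes s}).
\]
By Lemma \ref{family lemma}, the right side is divisible by $f_0(p)$.

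The elements of $\mathcal B$ are sums of monomials $\xi^I\theta^J$ with coefficients in $\dgend(N)[[x]]$. So $\ev$ extends to a map
\[
\ev:\mathcal B[[p]]\to(A\otimes_\KK\dgend(N))[[p]],
\]
and it carries $D+[b,-]$ to the sum of $\kappa$ and the differential of $\dgend(N)$. At $p=0$ it is the quasi-isomorphism $\epsilon_*$ of Lemma \ref{basic}, which sends $1\boxtimes\varphi$ to $1\otimes\varphi$.

Let $\eta:\dgend(N)\to\KK$ be any homogeneous $\KK$-linear map vanishing on coboundaries, and put $\zeta=(1\otimes\eta)\ev(z_b)\in A[[p]]$. Then
\begin{equation}\label{cycle}
\kappa\zeta\in f_0(p)A[[p]].
\end{equation}
Such maps $\eta$ separate cohomology classes, so it suffices to prove that $\zeta(0)\in\KK$.

Suppose that $\theta_{i_1}\cdots\theta_{i_r}$ with $r\geq1$ has a nonzero coefficient in $\zeta(0)$. Take the component of $\zeta$ of exterior degree $r$ and apply $\partial/\partial\theta_{i_2},\dots,\partial/\partial\theta_{i_r}$. These operations preserve \eqref{cycle}. Up to a power of $u$, the result is $\sum v_i(p)\theta_i$ with $v_{i_1}(0)\neq0$, and \eqref{cycle} says that $\sum v_i\partial_if_0\in(f_0)$. This is impossible because $f_0$ is non-cylindrical.
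\end{proof}

\begin{corollary}\label{closed}
Each of the following classes of objects is closed under $M\mapsto M\kos z$ for all homogeneous $z\in\HH^*(\MF(f))$:
\begin{enumerate}
\item the objects isomorphic to $K_{f_0}\boxtimes N$ for some $N\in\mathcal N$;
\item the objects on which $x_1,\dots,x_m$ act as zero.
\end{enumerate}
\end{corollary}
\begin{proof}
The cone of $1\boxtimes\varphi$ is $K_{f_0}\boxtimes\operatorname{cone}(\varphi)$, which gives (i). For (ii), it suffices to see that the second class consists of the direct summands of objects of the first. The identity $[d_{f_0},\xi_i]=x_i$ shows that $x_i$ acts as zero on the first class. Conversely, if all the $x_i$ act as zero on $M$, then $M$ is a summand of $M\kos x\cong K_{f_0}\boxtimes(M/x)$.
\end{proof}

We also need the classes that come from translations along the smooth factor.

\begin{construction}\label{translation}
Choose a basis for each object of $\MF(f)$. Differentiation of matrices with respect to $t_l$ is a derivation for composition, and its commutator with the differential of $\hom$ is the bracket with $\partial d/\partial t_l$. The latter is closed because $\partial f/\partial t_l=0$. These two components form a Hochschild cocycle, whose class $\tau_l\in\HH^1(\MF(f))$ acts on $(M,d)$ by $\partial d/\partial t_l$. Writing out the cone, we find
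\[
M\kos\tau_l\cong\bigl(M\otimes k[\varepsilon]/(\varepsilon^2),\ d|_{t_l\mapsto t_l-\varepsilon}\bigr).
\]
\end{construction}

\begin{lemma}\label{rank one}
Let $N\in\mathcal N$ and suppose that $\rank H^*(N)=1$. Then $\dgend(K_{f_0}\boxtimes N)\simeq\E_f$.
\end{lemma}
\begin{proof}
After a shift, $H^*(N)=\KK$, and the $t_l$ act on it as zero. In this proof $\xi_l$ and $\theta_l$ are indexed by $1\leq l\leq a$. Take new variables $t'$ and consider
\[
\widetilde N=\Lambda(\xi)\otimes N[[t']]\qquad\text{with differential }d_N+\sum_l(t'_l-t_l)\theta_l.
\]
Setting $t'=t$ and $\xi=0$ gives a $k[[t']]$-linear map $\widetilde N\to N$, which is a quasi-isomorphism by Lemma \ref{leading}.

Choose a $\KK$-linear contraction of $N$ onto $\KK$, and apply the homological perturbation lemma to the perturbation $\sum(t'_l-t_l)\theta_l$. Renaming $t'$ as $t$, we obtain a quasi-isomorphism $N'\to N$ in $\mathcal N$, where
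\[
N'=\Bigl(O\otimes\Lambda(\xi),\ \sum_lt_l\theta_l+\beta\Bigr),\qquad\beta\in O\otimes\Lambda^{\geq2}(\theta).
\]
Its cone is an acyclic complex of free modules over the regular ring $k[[t]]$, hence contractible. So $N'\cong N$.

Each $\theta_l$ is closed in $\dgend(N')$. The inclusion $\KK\otimes\Lambda(\theta)\to\dgend(N')$ is a quasi-isomorphism: apply Lemma \ref{leading} to its cokernel, graded by the number of $\theta$'s minus the number of $\xi$'s. By Lemma \ref{basic} (ii),
\[
\dgend(K_{f_0}\boxtimes N)\simeq\E_{f_0}\otimes\Lambda(\theta_1,\dots,\theta_a).
\]
The right side does not depend on $N$, and for $N=O\kos t$ the left side is $\E_f$.
\end{proof}

\begin{remark}
Such an $N$ need not be a shift of the Koszul complex. For $a=3$ and $\beta=u^{-1}\theta_1\theta_2\theta_3$, the complex $N'$ has cohomology of rank $1$. Its reduction modulo $\m$ has cohomology of rank $6$, whereas the Koszul complex gives $8$. This is why the next theorem compares endomorphism algebras and not objects.
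\end{remark}

\begin{theorem}\label{algebra}
Let $f$ and $g$ be primitive potentials. If $\MF(f)\simeq\MF(g)$, then $\E_f\simeq\E_g$.
\end{theorem}
\begin{proof}
By Lemmas \ref{contact}, \ref{duality} and \ref{zariski}, we may assume that $f$ is as in Notation \ref{cylinder}, and likewise that $g(y,s)=g_0(y)$ with $g_0\in k[[y_1,\dots,y_{m'}]]$ non-cylindrical. We use the equivalence to identify the two homotopy categories and their Hochschild cohomology. Thus the functions $x,t,y,s$ and the translation classes of both models act on a single category.

\emph{Step 1: the $y_i$ act as zero on $K_f$.} They act as zero on $K_g$. By Corollary \ref{closed} (ii) for $g$, they act as zero on $K_g\kos(x,t)$. By Corollary \ref{sum of K} for $f$, this object is a nonzero sum of shifts of $K_f$.

\emph{Step 2: the $y_i$ act as zero on $L_f$.} By Lemma \ref{key}, $y_i$ acts on $L_f$ as multiplication by a series $\bar y_i\in k[[t]]$. Let $M_j$ be obtained from $K_f$ by taking the Koszul object of each $\tau_l$ exactly $j$ times. By Step 1 and Corollary \ref{closed} (ii) for $g$, the $y_i$ act as zero on $M_j$.

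Put $B_j=k[\varepsilon_{lr}]/(\varepsilon_{lr}^2)$, where $1\leq l\leq a$ and $1\leq r\leq j$. By Construction \ref{translation}, $M_j\cong K_{f_0}\boxtimes N_j$, where $N_j$ is the Koszul complex of the elements $t_l-\sum_r\varepsilon_{lr}$ over $B_j\otimes O$. Lemma \ref{basic} (ii) gives
\[
\Hom^*(L_f,M_j)=H^*\E_{f_0}\otimes_kB_j,
\]
where $t_l$ acts as $\sum_r\varepsilon_{lr}$. Since $y_i$ commutes with the morphism $1\otimes1$, the series $\bar y_i$ maps to zero in $B_j$. In characteristic $0$, the kernel of $k[[t]]\to B_j$ is $(t_1^{j+1},\dots,t_a^{j+1})$. As $j$ is arbitrary, $\bar y_i=0$.

\emph{Step 3: $L_g$ is a shift of $L_f$.} By Step 2, $L_f\kos y$ is a nonzero sum of shifts of $L_f$. By Lemma \ref{basic} (iii) for $g$, it is also isomorphic to $K_{g_0}\boxtimes N$, where $N$ is a complex over $k[[s]][u^{\pm1}]$. We may assume that $d_N\equiv0$ modulo $(s)$.

Every class in $\HH^1$ acts as zero on $L_f$, by Lemma \ref{key} and $\End^1(O)=0$. Apply this to the translation classes of $g$. Lemma \ref{basic} (ii) shows that
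\[
\partial d_N/\partial s_l=[d_N,h_l]
\]
for some matrices $h_l$. Suppose $d_N$ is nonzero, of order $r\geq1$ in $s$. Then the left side has order $r-1$ for some $l$, while the right side has order at least $r$. Hence $d_N=0$, and $L_f\kos y$ is a sum of shifts of $L_g$.

Since $f$ is primitive, $\End^0(L_f)=(H^0\E_{f_0})[[t]]$ is a local ring by Example \ref{cohomology}. The same holds for $L_g$. The Krull-Schmidt theorem now gives the claim.

\emph{Step 4: conclusion.} By Step 3 and Corollary \ref{closed} (i) for $f$, we have
\[
K_g\cong L_g\kos s\cong K_{f_0}\boxtimes N
\]
for some $N\in\mathcal N$. Computing with Lemma \ref{basic} in each of the two models gives
\[
2^{m'}=\rank\Hom^*(L_g,K_g)=\rank\Hom^*(L_f,K_{f_0}\boxtimes N)=2^m\rank H^*(N).
\]
So $m\leq m'$, and by symmetry $m=m'$. Thus $\rank H^*(N)=1$, and Lemma \ref{rank one} gives $\E_g\simeq\dgend(K_{f_0}\boxtimes N)\simeq\E_f$.
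\end{proof}

\section{Minimal models and contact equivalence}\label{sec:minimal}
It remains to recover a primitive potential from the dg algebra $\E_f$. We use the standard fact that a quasi-isomorphism of dg algebras gives an $A_\infty$-isomorphism of minimal models whose linear term is the induced map on cohomology \cite{Kad}.

\subsection{Construction}
In this subsection $f\in\m^3$, so that $H^*\E_f=A$.

\begin{construction}\label{transfer}
Homotopy transfer along the contraction of Construction \ref{K} gives an $A_\infty$-structure $\mu_f$ on $A$ and an $A_\infty$-quasi-isomorphism $\iota:(A,\mu_f)\to\E_f$. They are determined recursively by
\begin{gather*}
\beta^r=\delta\iota^r+\sum_{i+j=r}\mu^2(\iota^i\otimes\iota^j),\qquad\mu_f^r=\pi\beta^r,\\
\iota^1=\mathrm{incl}-h\beta^1,\qquad\iota^r=-h\beta^r\quad(r\geq2).
\end{gather*}
All these maps are $\KK$-multilinear. We have $\mu_f^1=0$, and $\mu_f^2$ is the product of $A$ with the sign fixed in Notation \ref{conventions}. We denote this minimal model by $A_f$.
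\end{construction}

\begin{lemma}\label{model}
Let $f,g\in\m^3$.
\begin{enumerate}
\item We have $\sum_{r\geq1}\mu^r_f(\bp^{\otimes r})=-uf(p)$.
\item For $a\in A[[p]]$, we have $\sum_{i,j\geq0}\mu_f^{i+j+1}(\bp^{\otimes i},a,\bp^{\otimes j})=\kappa(a)$.
\item Suppose $f\equiv g$ modulo $\m^N$ with $N\geq3$. Then $\mu_f^r=\mu_g^r$ for $r<N$, and $\mu^N_g-\mu^N_f$ lowers the total exterior degree by exactly $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The element $\sum_r\iota^r(\bp^{\otimes r})$ solves \eqref{recursion}, so it equals $b$. The sum in (i) is therefore $\pi(\delta b+b^2)$, and Lemma \ref{family lemma} applies.

For (ii), let $a'$ be the sum in question and put $\tilde a=\sum\iota^{i+j+1}(\bp^{\otimes i},a,\bp^{\otimes j})$. Evaluating the equation for an $A_\infty$-morphism on $\sum\bp^{\otimes i}\otimes a\otimes\bp^{\otimes j}$ gives
\[
D\tilde a+[b,\tilde a]=\iota^1(a')+(\text{values of }\iota^r\text{ with }r\geq2).
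\]
Since $\ev\circ h=0$, the map $\ev\circ\iota^1$ is the identity and $\ev\circ\iota^r=0$ for $r\geq2$. Applying $\ev$ and Lemma \ref{family lemma} gives $\kappa(a)=a'$.

For (iii), write $\delta=\sum_{e\geq3}\delta_e$, where $\delta_e$ comes from the homogeneous part of $f$ of degree $e$. Give $x_i$ and $\xi_i$ weight $1$, give $\theta_i$ weight $-1$, and give $u$ weight $0$. The product, $h$ and $\pi$ preserve weights, and $\delta_e$ raises them by $e$. A term of $\mu_f^r$ involving $\delta_{e_1},\dots,\delta_{e_j}$ thus carries a factor $u^j$ and lowers the exterior degree by $\sum e_i$. It has degree $2-r$ as an operation on $A$, so it vanishes unless
\[
r=2+\sum_i(e_i-2).
\]
If some $e_i$ is at least $N$, this forces $r\geq N$, with equality only for $j=1$ and $e_1=N$.
\end{proof}

\subsection{Isomorphisms of minimal models}
Formula (i) alone does not show that $f$ is an invariant of $A_f$. An automorphism of $A$ can add a term such as $u^{-1}\theta_1\theta_2\theta_3$ to $\theta_i$, or $\theta_1\theta_2$ to $u$. We will see that these terms do not contribute once we pass to logarithms.

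\begin{notation}
Let $\rad=(\theta_1,\dots,\theta_n)\subset A$, and let $\chi:A\to A/\rad=\KK$ be the projection. Every graded $k$-algebra automorphism of $A$ preserves the nilradical $\rad$. On the associated graded algebra of the $\rad$-adic filtration, it rescales $u$ and acts linearly on the $\theta_i$. We call an $A_\infty$-isomorphism $A_f\to A_g$ \textbf{unipotent} if its linear term acts trivially on this associated graded algebra.

Let $\mathcal U$ be the group of contact transformations $q\mapsto c\,\phi(q)$ of $Q$ with $c\equiv1$ modulo $\m$ and $\phi(x_i)\equiv x_i$ modulo $\m^2$. By Lemma \ref{contact}, each $\gamma\in\mathcal U$ gives a unipotent isomorphism $A_f\to A_{\gamma f}$.
\end{notation}

\begin{lemma}\label{step}
Let $f,g\in\m^3$ satisfy $f\equiv g$ modulo $\m^N$ with $N\geq3$. If there is a unipotent isomorphism $A_f\to A_g$, then $\gamma f\equiv g$ modulo $\m^{N+1}$ for some $\gamma\in\mathcal U$.
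\end{lemma}
\begin{proof}
Let $T=\bigoplus_{r\geq1}A[1]^{\otimes r}$, with tensor products over $k$. Let $T_{\leq r}$ be the span of the tensors of length at most $r$, and let $\pr:T\to A[1]$ be the projection. Write $M_f$ and $M_g$ for the two coderivations, and $\Psi$ for the coalgebra automorphism of $T$ with $M_g=\Psi M_f\Psi^{-1}$.

The operator $\Psi-1$ is nilpotent on each $T_{\leq r}$. Hence $\lambda=\log\Psi$ is a coderivation of degree $0$, and its linear component satisfies $\lambda^1(\rad^j)\subset\rad^{j+1}$ for all $j\geq0$. From $M_g=\exp(\ad\lambda)M_f$ we get
\begin{equation}\label{bernoulli}
[\lambda,M_f]=\frac{\ad\lambda}{\exp(\ad\lambda)-1}(M_g-M_f),
\end{equation}
where the power series in $\ad\lambda$ terminates on each $T_{\leq r}$. We apply both sides to $\sum_{r\geq1}\bp^{\otimes r}$ and then apply $\chi\circ\pr$.

Consider the right side first. By Lemma \ref{model} (iii), $M_g-M_f$ vanishes on $T_{\leq N-1}$, and on tensors of length $N$ it equals $\nu=\mu_g^N-\mu_f^N$. So $(\ad\lambda)^j(M_g-M_f)$ also vanishes on $T_{\leq N-1}$, and on tensors of length $N$ it is a linear combination of the maps
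\[
(\lambda^1)^{j_0}\circ\nu\circ\bigl((\lambda^1)^{j_1}\otimes\cdots\otimes(\lambda^1)^{j_N}\bigr),\qquad j_0+\dots+j_N=j.
\]
As $\nu$ lowers the exterior degree by $N$, these maps send $\bp^{\otimes N}$ into $\rad^j[[p]]$. Only $j=0$ survives $\chi$. By Lemma \ref{model} (i), the right side of \eqref{bernoulli} gives $-u(g-f)(p)$ modulo $(p)^{N+1}$.

On the left side, Lemma \ref{model} (i) shows that $\lambda M_f$ contributes
\[
-f(p)\sum_{i,j\geq0}\chi\lambda^{i+j+1}(\bp^{\otimes i},u,\bp^{\otimes j})=-uc(p)f(p).
\]
Here $c(0)=0$, because $\lambda^1(u)\in\rad$. Next put $\ell=\sum_r\lambda^r(\bp^{\otimes r})\in A^1[[p]]$, and let $v_i(p)$ be the coefficient of $\theta_i$ in $\ell$. Then $v_i\in(p)^2$, because $\lambda^1(\bp)\in\rad^2[[p]]$. By Lemma \ref{model} (ii), $M_f\lambda$ contributes
\[
\chi\kappa(\ell)=u\sum_iv_i(p)(\partial_if)(p).
\]

Comparing the two sides and renaming $p$ as $x$, we obtain
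\[
g-f\equiv cf+v(f)\pmod{\m^{N+1}},\qquad c\in\m,\quad v=\sum v_i\partial_i,\quad v_i\in\m^2.
\]
The operator $c+v$ on $Q$ raises the order, and it sends $f$ into $\m^N$. Hence $\gamma=\exp(c+v)$ satisfies $\gamma f\equiv f+cf+v(f)\equiv g$ modulo $\m^{N+1}$. By the Leibniz rule, $\gamma(q)=\gamma(1)\exp(v)(q)$, so $\gamma\in\mathcal U$.
\end{proof}

\begin{corollary}\label{even}
Let $f$ and $g$ be potentials of order at least $3$. If $A_f$ and $A_g$ are $A_\infty$-isomorphic, then $f$ and $g$ are contact equivalent.
\end{corollary}
\begin{proof}
The numbers of variables agree, since $\dim_k(A^0\oplus A^1)=2^n$. By Lemma \ref{contact}, after a linear change of coordinates and a rescaling of $g$, the isomorphism is unipotent. Applying Lemma \ref{step} repeatedly, we find for each $N$ an element $\gamma_N\in\mathcal U$ with $\gamma_Nf\equiv g$ modulo $\m^N$.

Let $\mathcal U_N$ be the algebraic group obtained from $\mathcal U$ by reducing $c$ and $\phi$ modulo $\m^N$. The set $Z_N\subset\mathcal U_N$ of elements carrying $f$ to $g$ modulo $\m^N$ is a nonempty coset of a closed subgroup. The images of the $Z_{N'}$ in $Z_N$, for $N'\geq N$, form a decreasing sequence of cosets of closed subgroups, so they stabilize. By the Mittag-Leffler condition, $\varprojlim Z_N\subset\mathcal U$ is nonempty.
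\end{proof}

We still have to allow a single square. It can be removed by passing to the invariants of an involution.

\begin{lemma}\label{odd}
Let $f$ and $g$ be potentials of order at least $3$. If $\E_{f+z^2}\simeq\E_{g+z^2}$, then $A_f$ and $A_g$ are $A_\infty$-isomorphic.
\end{lemma}
\begin{proof}
Recall from Example \ref{cohomology} that $\E_{f+z^2}\simeq\E_f\otimes_\KK C$. Tensoring the contraction with $C$ gives a minimal model $A_f\otimes_\KK C$. The involution $\sigma_f$ that fixes $A_f$ and sends $e$ to $-e$ is a strict automorphism of this model, with invariants $A_f$. It is given by
\[
\sigma_f(a)=(-1)^{|a|}eae^{-1}.
\]
The same holds for $g$.

Let $\Psi:A_f\otimes_\KK C\to A_g\otimes_\KK C$ be an $A_\infty$-isomorphism, viewed as a map of tensor coalgebras, and put
\[
\sigma'=\Psi^{-1}\sigma_g\Psi,\qquad\rho=\sigma'\sigma_f.
\]
Let $e'$ be the preimage of $e$ under the linear term of $\Psi$. Since $e^2$ is central, the linear term of $\rho$ is conjugation by $e'e^{-1}$. This unit of degree $0$ is a scalar times a unipotent element. So $\rho$ is locally unipotent on the tensor coalgebra, and $\rho^{1/2}=\exp(\frac12\log\rho)$ is an $A_\infty$-automorphism.

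Conjugation by $\sigma_f$ inverts $\rho$, hence also $\rho^{1/2}$. Therefore
\[
\rho^{1/2}\sigma_f\rho^{-1/2}=\rho\sigma_f=\sigma'.
\]
It follows that $\Psi\rho^{1/2}$ intertwines $\sigma_f$ and $\sigma_g$. Its components restrict to an isomorphism $A_f\to A_g$.
\end{proof}

\subsection{The classification}
We now combine the results of the last two sections.

\begin{theorem}\label{main}
For potentials $f$ and $g$, the following are equivalent:
\begin{enumerate}
\item $\MF(f)\simeq\MF(g)$;
\item $\E_f$ and $\E_g$ are Morita equivalent;
\item $f$ and $g$ are Kn\"orrer equivalent.
\end{enumerate}
\end{theorem}
\begin{proof}
Corollary \ref{knorrer} shows that (iii) implies (ii), and Lemma \ref{duality} shows that (ii) implies (i).

Assume (i). By the splitting lemma, $f$ and $g$ arise from primitive potentials $f'$ and $g'$ by adding even numbers of squares. It suffices to show that $f'$ and $g'$ are contact equivalent. We have $\MF(f')\simeq\MF(g')$ by Corollary \ref{knorrer}, so $\E_{f'}\simeq\E_{g'}$ by Theorem \ref{algebra}. By the last sentence of Example \ref{cohomology}, the quadratic parts of $f'$ and $g'$ have the same rank. If this rank is $0$, apply Corollary \ref{even}. If it is $1$, apply Lemma \ref{odd} and then Corollary \ref{even}.
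\end{proof}

\begin{corollary}\label{rings}
Let $R=Q/(f)$ with $0\neq f\in\m^2$, and let $S$ be a commutative complete noetherian local $k$-algebra with residue field $k$. Then $\Dsg(R)\simeq\Dsg(S)$ if and only if $S$ is a hypersurface that is Kn\"orrer equivalent to $R$.
\end{corollary}
\begin{proof}
By Theorem \ref{main}, we only need to show that $\Dsg(S)\simeq\MF(f)$ forces $S$ to be a singular hypersurface. We adapt the argument of \cite[Section 2]{Kal}. The ring $S$ is singular because $\MF(f)$ is nonzero.

Let $E$ be the degree $0$ endomorphism ring of $k$ in $\Dsg(S)$. It is the colimit of the stable endomorphism rings of the syzygies of $k$. These rings are finite dimensional, since the syzygies are locally free on the punctured spectrum. Hence every element of $E$ is algebraic over $k$.

On the other hand, the equivalence makes $E$ a finite $Q$-algebra. The images of the $x_i$ are algebraic elements of its Jacobson radical, so they are nilpotent and $\dim_kE<\infty$. A local ring for which $E$ is finite dimensional is Gorenstein \cite[Theorem 6.4]{AV}. Over a Gorenstein ring, $\Ext^j_S(k,k)$ agrees with the corresponding group in $\Dsg(S)$ for $j\gg0$ \cite{Buc}, and here the latter groups are $2$-periodic. So $k$ has bounded Betti numbers over $S$, which implies that $S$ is a hypersurface \cite[Section 8.1]{Avr}.
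\end{proof}

\section{Singular loci of quasi-projective schemes}\label{sec:global}
In this section, $X$ and $Y$ are quasi-projective schemes over $k$ \textbf{with hypersurface singularities}, meaning that the complete local ring at every singular closed point is a hypersurface. To apply Theorem \ref{main}, we need to recognize the subcategories generated by single points. In the projective case we do so through invariance under the Serre functor, as Hirano-Ouchi \cite{HO} and Ito \cite[Section 6]{Ito} do for perfect complexes, following \cite{BO}.

\begin{notation}
For $M\in\Dsg(X)$, let $\ssupp M\subset\Sing X$ be the closed set of points at which $M$ is not perfect. It is empty only if $M\cong0$. For a closed point $x\in\Sing X$, let $\mathcal P_x\subset\Dsg(X)$ be the thick subcategory generated by $k(x)$.
\end{notation}

The next lemma collects known facts; compare \cite{Orl11} for (i) and \cite{Tak,Ste} for (iii) and (iv). We include a proof, since Corollary \ref{sum of K} makes it short.

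\begin{lemma}\label{points}
Let $x\in\Sing X$ be a closed point with $\widehat{\mathcal O}_{X,x}\cong Q/(f)$, and let $M\in\Dsg(X)$.
\begin{enumerate}
\item The dg endomorphism algebra of $k(x)$ in $\Dsg(X)$ is quasi-isomorphic to $\E_f$.
\item We have $x\in\ssupp M$ if and only if $\Hom^*(M,k(x))\neq0$.
\item $\mathcal P_x$ is a minimal nonzero thick subcategory.
\item If $x\in\ssupp M$, there is a perfect complex $P$ such that $M\otimes P$ is a nonzero sum of shifts of $k(x)$ in $\Dsg(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ be a bounded complex with coherent cohomology supported at $x$. In $\Dsg(X)$, the group $\Hom(M,N)$ is the colimit of the derived category groups $\Hom(M,N')$, taken over the cones $N'$ of maps from perfect complexes to $N$. Every such map factors through a perfect complex supported at $x$, obtained by tensoring with the Koszul complex on high powers of local generators of the maximal ideal. So we may restrict the colimit to those $N'$ supported at $x$.

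The same holds over $\widehat{\mathcal O}_{X,x}$, and completion changes neither the complexes supported at $x$ nor the maps into them. Hence the dg functor $\Dsg(X)\to\Dsg(\widehat{\mathcal O}_{X,x})\simeq\MF(f)$ is bijective on $\Hom^*(M,N)$.

This gives (i), and (ii) then follows from Lemma \ref{basic} (i). It also embeds $\mathcal P_x$ fully faithfully in $\MF(f)$, so (iii) follows from Corollary \ref{sum of K}. For (iv), take the perfect complex supported at $x$ whose completion is the Koszul complex on the variables of $Q$, and apply Corollary \ref{sum of K} again.
\end{proof}

\begin{lemma}\label{serre}
If $X$ is connected and projective, then the homotopy category of $\Dsg(X)$ has the Serre functor $-\otimes\omega_X[\dim X-1]$.
\end{lemma}
\begin{proof}
The scheme $X$ is Gorenstein and proper, so $\Dsg(X)$ has finite dimensional Hom spaces \cite[Section 1]{Orl04}. Put $\nu=-\otimes\omega_X[\dim X]$. In the bounded derived category, Serre duality gives a functorial perfect pairing of $\Hom(P,M)$ with $\Hom(M,\nu P)$ whenever $P$ is perfect.

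By \cite[Theorem 1.3]{Ami}, this induces a functorial pairing of $\Hom(M,N)$ with $\Hom(N,\nu M[-1])$ in the quotient. The induced pairing is nondegenerate provided there are maps $P\to M$ and $\nu M\to P'$, with $P$ and $P'$ perfect, such that
\[
\Hom(M,N)\to\Hom(P,N)\qquad\text{and}\qquad\Hom(N,\nu M)\to\Hom(N,P')
\]
are injective in the derived category. A long enough truncation of a locally free resolution provides $P$. Applying the duality $\mathbb R\mathcal Hom(-,\mathcal O_X)$ to the same construction provides $P'$.
\end{proof}

\begin{theorem}\label{global}
Suppose that $\Dsg(X)\simeq\Dsg(Y)$ and that one of the following holds:
\begin{enumerate}
\item $X$ is affine, or $X$ is a divisor with ample or anti-ample normal bundle in a smooth variety;
\item $X$ and $Y$ are connected and projective, and $\omega_X$ is ample or anti-ample.
\end{enumerate}
Then there is a homeomorphism $\varphi:\Sing Y\to\Sing X$ such that $\widehat{\mathcal O}_{Y,y}$ and $\widehat{\mathcal O}_{X,\varphi(y)}$ are Kn\"orrer equivalent for every closed point $y\in\Sing Y$.
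\end{theorem}
\begin{proof}
Identify the two categories, and let $y\in\Sing Y$ be a closed point. We claim that $\mathcal P_y$ is stable under tensoring with all powers of some ample line bundle on $X$.

If $X$ is affine, take $\mathcal O_X$. If $i:X\to Z$ is a divisor in a smooth variety, there is a triangle
\[
M\otimes\mathcal O_X(-X)[1]\to\mathbb Li^*i_*M\to M
\]
whose middle term is perfect. So $M\otimes\mathcal O_X(X)\cong M[2]$ in $\Dsg(X)$, and the claim holds for every thick subcategory. In case (ii), Lemma \ref{serre} for $Y$ shows that $\mathcal P_y$ is stable under the Serre functor and its inverse. Lemma \ref{serre} for $X$ then gives the claim.

The powers of an ample line bundle generate the perfect complexes as a thick subcategory. Hence $\mathcal P_y$ is stable under tensoring with all perfect complexes on $X$. By Lemma \ref{points} (iv), it contains $\mathcal P_x$ for some closed point $x\in\Sing X$, and by part (iii) the two are equal. By part (ii), the subcategories of distinct points are orthogonal. So $\varphi(y)=x$ is a well-defined injective map on closed points. Part (ii) also gives
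\begin{equation}\label{supports}
y\in\ssupp_YM\iff\varphi(y)\in\ssupp_XM
\end{equation}
for all $M$. Taking $M=k(x)$ for an arbitrary closed point $x\in\Sing X$ shows that $\varphi$ is surjective on closed points.

Every closed subset of a singular locus is the singular support of its reduced structure sheaf. So by \eqref{supports}, $\varphi$ is a homeomorphism between the spaces of closed points. It extends uniquely to a homeomorphism of the singular loci, as these are Jacobson schemes.

Finally, $k(y)$ and $k(\varphi(y))$ generate the same thick subcategory, so their dg endomorphism algebras are Morita equivalent. We conclude by Lemma \ref{points} (i) and Theorem \ref{main}.
\end{proof}

\begin{corollary}
Let $X$ and $Y$ be hypersurfaces in $\mathbb P^n$, of any degrees. If $\Dsg(X)\simeq\Dsg(Y)$, then there is a homeomorphism $\Sing X\cong\Sing Y$ such that $X$ and $Y$ have isomorphic complete local rings at corresponding closed points.
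\end{corollary}
\begin{proof}
Case (i) of Theorem \ref{global} applies, and Kn\"orrer equivalent hypersurfaces of the same dimension are isomorphic.
\end{proof}

We have relied on characteristic $0$ to split off smooth factors, to detect them by translations, and to take logarithms. This leaves the following question.

\begin{question}
Does Theorem \ref{main} hold over an algebraically closed field of odd characteristic?
\end{question}

\begin{thebibliography}{CPRW24}
\bibitem[Ami09]{Ami} C.~Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier \textbf{59} (2009), 2525--2590.
\bibitem[Avr98]{Avr} L.~L.~Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. \textbf{166}, Birkh\"auser, 1998, 1--118.
\bibitem[AV07]{AV} L.~L.~Avramov and O.~Veliche, \emph{Stable cohomology over local rings}, Adv. Math. \textbf{213} (2007), 93--139.
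\bibitem[BO01]{BO} A.~Bondal and D.~Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. \textbf{125} (2001), 327--344.
\bibitem[Buc21]{Buc} R.-O.~Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr. \textbf{262}, Amer. Math. Soc., 2021.
\bibitem[CPRW24]{CPRW} R.~Campos, D.~Petersen, D.~Robert-Nicoud and F.~Wierstra, \emph{Lie, associative and commutative quasi-isomorphism}, Acta Math. \textbf{233} (2024), 195--238.
\bibitem[CHL17]{CHL} C.-H.~Cho, H.~Hong and S.-C.~Lau, \emph{Localized mirror functor for Lagrangian immersions, and homological mirror symmetry for $\mathbb P^1_{a,b,c}$}, J. Differential Geom. \textbf{106} (2017), 45--126.
\bibitem[Dyc11]{Dyc} T.~Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. \textbf{159} (2011), 223--274.
\bibitem[Efi12]{Efi} A.~I.~Efimov, \emph{Homological mirror symmetry for curves of higher genus}, Adv. Math. \textbf{230} (2012), 493--530.
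\bibitem[Eis80]{Eis} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.
\bibitem[GH85]{GH} T.~Gaffney and H.~Hauser, \emph{Characterizing singularities of varieties and of mappings}, Invent. Math. \textbf{81} (1985), 427--447.
\bibitem[HO22]{HO} Y.~Hirano and G.~Ouchi, \emph{Prime thick subcategories on elliptic curves}, Pacific J. Math. \textbf{318} (2022), 69--88.
\bibitem[HK18]{HK} Z.~Hua and B.~Keller, \emph{Cluster categories and rational curves}, arXiv:1810.00749.
\bibitem[Ito23]{Ito} D.~Ito, \emph{Gluing of Fourier-Mukai partners in a triangular spectrum and birational geometry}, arXiv preprint, 2023.
\bibitem[Kad80]{Kad} T.~V.~Kadeishvili, \emph{On the homology theory of fibre spaces}, Russian Math. Surveys \textbf{35} (1980), no.~3, 231--238.
\bibitem[Kal21]{Kal} M.~Kalck, \emph{Classifying dg-categories of matrix factorizations}, arXiv:2108.03292.
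\bibitem[Kel03]{Kel} B.~Keller, \emph{Derived invariance of higher structures on the Hochschild complex}, preprint, 2003.
\bibitem[Kn\"o87]{Kno} H.~Kn\"orrer, \emph{Cohen-Macaulay modules on hypersurface singularities I}, Invent. Math. \textbf{88} (1987), 153--164.
\bibitem[LZ24]{LZ} L.~Liu and J.~Zeng, \emph{DG singular equivalence and singular locus}, arXiv:2403.13637.
\bibitem[MY82]{MY} J.~N.~Mather and S.~S.-T.~Yau, \emph{Classification of isolated hypersurface singularities by their moduli algebras}, Invent. Math. \textbf{69} (1982), 243--251.
\bibitem[Mat19]{Mat} H.~Matsui, \emph{Singular equivalences of commutative noetherian rings and reconstruction of singular loci}, J. Algebra \textbf{522} (2019), 170--194.
\bibitem[Orl04]{Orl04} D.~Orlov, \emph{Triangulated categories of singularities and D-branes in Landau-Ginzburg models}, Tr. Mat. Inst. Steklova \textbf{246} (2004), 240--262.
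\bibitem[Orl11]{Orl11} D.~Orlov, \emph{Formal completions and idempotent completions of triangulated categories of singularities}, Adv. Math. \textbf{226} (2011), 206--217.
\bibitem[Pre11]{Pre} A.~Preygel, \emph{Thom-Sebastiani and duality for matrix factorizations}, arXiv:1101.5834.
\bibitem[Sei11]{Sei} P.~Seidel, \emph{Homological mirror symmetry for the genus two curve}, J. Algebraic Geom. \textbf{20} (2011), 727--769.
\bibitem[Smi21]{Smi} J.~Smith, \emph{Superfiltered $A_\infty$-deformations of the exterior algebra, and local mirror symmetry}, J. Lond. Math. Soc. \textbf{104} (2021).
\bibitem[Ste14]{Ste} G.~Stevenson, \emph{Subcategories of singularity categories via tensor actions}, Compos. Math. \textbf{150} (2014), 229--272.
\bibitem[Tak10]{Tak} R.~Takahashi, \emph{Classifying thick subcategories of the stable category of Cohen-Macaulay modules}, Adv. Math. \textbf{225} (2010), 2076--2116.
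\end{thebibliography}

\end{document}
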